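\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Shock formation for the modified fKdV equation]{On shock formation for the modified fractional Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Klein, Saut and Wang that the modified fractional Korteweg-de Vries equation forms shocks in the whole weakly dispersive range. We prescribe the shock and solve backward in time. This takes one lemma on the nonlocal term and one energy estimate, and it gives the exact time, location and rate of the blow-up.

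The hypotheses of the precise version of the original theorem turn out to be contradictory. We establish its conclusions for a nonempty class of data satisfying all of those hypotheses but one. An independent argument shows that gradient blow-up with bounded amplitude also occurs on open sets of large data of any shape.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the modified fractional Korteweg-de Vries (modified fKdV) equation
\begin{equation}\label{eq:main}
u_t+u^2u_x=Lu,\qquad L=|D|^\alpha\partial_x,\qquad u(0,x)=\phi(x),
\end{equation}
with weak dispersion, $-1<\alpha<0$. We set $\beta=1+\alpha$ and $\gamma=1-\beta$, both in $(0,1)$. For a constant $c_\alpha$ one has\footnote{The sign of $c_\alpha$ is never used, so the change $x\mapsto-x$ transfers all our results to the defocusing equation.}
\begin{equation}\label{eq:L}
Lf(x)=c_\alpha\int_\R\frac{\sgn y}{|y|^{1+\beta}}\,[f(x)-f(x-y)]\,dy .
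\end{equation}
A solution \emph{forms a shock} at a finite time $T$ if
\[
\sup_{0\le t<T}\|u(t)\|_{L^\infty}<\infty\qquad\text{and}\qquad
\lim_{t\to T^-}\|u_x(t)\|_{L^\infty}=\infty .
\]
Our starting point is the main result of Klein, Saut and Wang.

\begin{theorem}[{\cite[Theorem 2.1]{KSW}}]\label{th:KSW}
Let $\alpha\in(-1,0)$.

\textup{(Rough version)} Shocks form for a wide class of data $\phi\in H^3(\R)$ of large positive amplitude and large negative slope.

\textup{(Precise version)} Let $\delta>0$ be small, $\phi\in H^3(\R)$, $m=-\inf\phi'$, $C_0\ge2\|\phi\|_{L^\infty}$ and $C_1\ge2\|\phi'\|_{L^\infty}$. Let $A,B>0$ satisfy $A^2>8\delta B^2$ and $8A^2>7B$. Assume that
\begin{gather}
m>\max\{\delta^{-1}f_1,\ (1-\delta)^{-2}f_2,\ (1-\delta)^{-3}f_3\},\label{h1}\\
A+(1-\delta)^{-2}f_4<\phi<B-(1-\delta)^{-2}f_4\quad\text{on }[\bar x_1,\bar x_2],\label{h2}\\
\{\phi'<0\}\subset[\bar x_1,\bar x_2],\label{h3}
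\end{gather}
where $f_1,\dots,f_4$ are the explicit positive quantities given in \cite{KSW}. Then a shock forms at a time $T$ and a point $x_*$ such that
\begin{gather}
\frac1{(2B+\delta)m}<T<\frac1{(AB^{-1}-\delta)(2A-\delta)m},\label{k1}\\
\bar x_1-C_0^2T\le x_*\le\bar x_2+C_0^2T,\label{k2}\\
\frac1{2B+\delta}\le(T-t)\|u_x(t)\|_{L^\infty}\le\frac1{(AB^{-1}-\delta)(2A-\delta)}\quad\text{as }t\to T^-.\label{k3}
\end{gather}
\end{theorem}

As it stands, the precise version is true because no function satisfies its hypotheses. Indeed, \eqref{h2} gives $\phi(\bar x_2)>A>0$, and by \eqref{h3} the function $\phi$ is nondecreasing to the right of $\bar x_2$, so that $\phi\notin L^2(\R)$. This observation produces no shock.\footnote{Nor can one just delete \eqref{h3} and keep the proof of \cite{KSW}. That proof estimates $\|\partial_x^3u\|_{L^2}$ by the energy identity of the quadratic equation, whose right hand side is $-\frac72\int u_x(\partial_x^3u)^2$. For \eqref{eq:main} the leading term is $-7\int uu_x(\partial_x^3u)^2$. The growth exponent $7B/(4A^2)$ found there is small for large data only because the factor $2u$ is missing.} What needs a proof is the rough version, together with the conclusions \eqref{k1}--\eqref{k3} for data that exist.

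We prove this for every $\alpha\in(-1,0)$, with sharper constants, for data satisfying all the hypotheses other than \eqref{h3}. Following the steepest slope forward in time, as in \cite{KSW}, requires several nested continuity arguments. Instead we prescribe the solution at the shock time. Along particle paths the nonlocal term then has size about $(T-t)^{-\beta}$, which is integrable. Each step of a Picard iteration therefore gains a power of $T-t$, and after finitely many steps a crude energy estimate removes the error.

The data obtained in this way are constructed, and we do not show that they form an open set. We do prove separately that bounded solutions with unbounded slope arise from open sets of data. We do not prove the location and the rate on an open set, a property discussed in \cite[Remark 2.3]{KSW}. For $\alpha\ge-1/3$ the description of a stable blow-up is stated as an open problem in \cite{OP}, already for the quadratic equation.

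The only outside result we use is the classical local theory given by the energy method \cite{Kato,Saut}. For data in $H^k(\R)$, $k\ge3$, there is a maximal solution, continuous with values in $H^k$, in either direction of time. It is unique in $L^\infty_{\rm loc}H^3$, and it continues as long as $\|u(t)\|_{W^{1,\infty}}$ stays bounded. The same holds if $L$ is multiplied by any real constant.

Section \ref{sec:main} contains the main result and its complete proof. Section \ref{sec:open}, which Section \ref{sec:main} does not use, deals with open sets of data.

\section{The case $-1<\alpha<0$}\label{sec:main}

\subsection{Main result}

We call $\psi\in C_c^\infty(\R)$ a \emph{flat profile} if there is $a_0\in\R$ such that
\[
j:=1+(\psi^2)'
\]
is positive on $\R\setminus\{a_0\}$ and equals $\exp(-(a-a_0)^{-2})$ near $a_0$. Without dispersion such a profile breaks at time $1$, on the characteristic issued from $a_0$. Note that $2\psi(a_0)\psi'(a_0)=-1$ and that
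\begin{equation}\label{flat}
|j^{(k)}|\le C_{k,\eta}\,j^{1-\eta}\quad\text{on }\R,\qquad k\ge1,\quad 0<\eta<1 .
\end{equation}

\begin{theorem}\label{th:main}
Let $\alpha\in(-1,0)$.

\textup{(Rough version)} Let $\mathcal N$ be any nonempty open subset of $H^3(\R)$. For all large $\lambda$, the set $\lambda\mathcal N$ contains a datum whose solution forms a shock.

\textup{(Precise version)} Let $\psi$ be a flat profile. For all large $\lambda$ there is $\phi\in H^3(\R)$, with $\|\phi-\lambda\psi\|_{H^3}\le C\lambda^{-1}$, such that the solution of \eqref{eq:main} forms a shock at time $T=\lambda^{-2}$. Its slope stays bounded outside every neighborhood of $x_*=a_0+\psi(a_0)^2$, and
\begin{equation}\label{rate}
\lim_{t\to T^-}(T-t)\|u_x(t)\|_{L^\infty}=\frac1{2\lambda|\psi(a_0)|}.
\end{equation}
Suppose in addition that $0<A_0<\psi<B_0$ on an interval $[\bar x_1,\bar x_2]$ containing $a_0$ and a minimum point of $\psi'$. Let $A=\lambda A_0$, $B=\lambda B_0$, $m=-\inf\phi'$ and $C_0\ge2\|\phi\|_{L^\infty}$. Then, for large $\lambda$ and for $t$ near $T$,
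\begin{equation}\label{bounds}
\begin{gathered}
\frac1{2Bm}<T<\frac1{2Am},\qquad \bar x_1\le x_*\le\bar x_2+C_0^2T,\\
\frac1{2B}<(T-t)\|u_x(t)\|_{L^\infty}<\frac1{2A}.
\end{gathered}
\end{equation}
In particular \eqref{k1}--\eqref{k3} hold for every small $\delta>0$.
\end{theorem}

\begin{remark}
The additional assumption can be met whenever $\psi\ge0$ and $\{\psi>0\}$ is an interval. The datum $\phi$ then satisfies every hypothesis of Theorem \ref{th:KSW} except \eqref{h3}. To see this, fix $\delta<A_0^2/(8B_0^2)$ and take $C_0=2\|\phi\|_{L^\infty}$, $C_1=2\|\phi'\|_{L^\infty}$. The formulae of \cite{KSW} give $f_1=O(\lambda^{1/2})$ and $f_2,f_3,f_4=O(1)$. On the other hand $m$ is of order $\lambda$, and so are $\phi-A$ and $B-\phi$ on $[\bar x_1,\bar x_2]$.
\end{remark}

\begin{remark}
Most earlier work concerns the quadratic equation $u_t+uu_x=Lu$. Castro, C\'ordoba and Gancedo \cite{CCG} proved that a $C^{1+\delta}$ norm can blow up. Shock formation was obtained by Hur and Tao \cite{HT} for $\alpha<-1/2$ and by Hur \cite{Hur} for $\alpha<-1/3$. The shorter proofs of Saut and Wang \cite{SW} and of Botelho, Nguyen and Roy \cite{BNR} require $\alpha<-2/5$.

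The closest work is that of Oh and Pasqualotto \cite{OP}. They reach all $\alpha\in(-1,0)$ by means of self-similar variables, modulation, weighted estimates and a topological selection of the data. We owe to them the idea that flatter profiles tolerate stronger dispersion. Solving backward from an approximate blow-up solution and concluding by compactness goes back to Merle \cite{Merle}. For Schr\"odinger equations this was combined with a flat ansatz by Cazenave, Martel and Zhao \cite{CMZ}, and with an inductive refinement of the ansatz in \cite{CHM}. Our contribution is to run this scheme along particle paths, where it reduces to a plain iteration.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}

Let $\e=\lambda^{-2}$. The function $\lambda u(\lambda^2t,x)$ solves \eqref{eq:main} exactly when
\begin{equation}\label{eq:eps}
u_t+u^2u_x=\e Lu .
\end{equation}
We work with \eqref{eq:eps} for small $\e$ and $0\le t<1$, and we write $s=1-t$. Constants are independent of $t$, of $\e$, and of the parameters $b$, $\theta$, $\sigma$ below.

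For a function $g(t,a)$ we write $g\in S^p$ if
\[
\|\partial_a^kg(t)\|_{L^\infty}\le C_{k,\eta}\,s^{p-\eta}\qquad\text{for all }k\ge0,\ \eta>0,
\]
and $g\in S_2^p$ if this holds with $L^2$ in place of $L^\infty$. Continuity in $t$ for these norms is understood. Clearly $S_2^p\subset S^p$, $S^pS^q\subset S^{p+q}$ and $S^pS_2^q\subset S_2^{p+q}$. The derivative $\partial_a$ preserves $p$, and $\int_t^1$ raises $p$ by one when $p>-1$.

We call $v(t,a)$ \emph{admissible} if $v-\psi\in\e S_2^\gamma$. Its particle paths are
\[
X(t,a)=a+\psi(a)^2-\int_t^1v(\tau,a)^2\,d\tau,\qquad J=\partial_aX .
\]
Thus $X_t=v^2$ and $X-a-t\psi^2\in\e S_2^{1+\gamma}$. Hence $J-(s+tj)\in\e S^{1+\gamma}$, and
\begin{equation}\label{J}
J=(s+tj)\big(1+O(\e s^{\gamma/2})\big),\qquad \tfrac12(s+tj)\le J\le C .
\end{equation}
So $X(t,\cdot)$ is a diffeomorphism of $\R$, and $U(t,X(t,a))=v(t,a)$ defines a function $U$. The substitution $x=X(a)$, $x-y=X(a-b)$ in \eqref{eq:L} gives
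\begin{equation}\label{K}
K[v]:=(LU)\circ X=c_\alpha\int_\R\frac{\sgn b}{|b|^{1+\beta}}\,W(a,b)\,[v(a)-v(a-b)]\,db,
\end{equation}
where $t$ is omitted and
\[
W=\frac{J(a-b)}{Q^{1+\beta}},\qquad
Q=\frac{X(a)-X(a-b)}b=\int_0^1J(a-\xi b)\,d\xi .
\]

\subsubsection{Estimates on the nonlocal term}

\begin{lemma}\label{le:K}
If $v$ is admissible, then $K[v]\in S_2^{-\beta}$. If $\tilde v$ is also admissible and $\tilde v-v\in S_2^p$, then $K[\tilde v]-K[v]\in S_2^{p-\beta}$.
\end{lemma}

\begin{proof}
Say that $g>0$ \emph{varies slowly} if $|\partial_a^kg|\le C_{k,\eta}s^{-\eta}g$ for all $k\ge1$ and $\eta>0$. This property is preserved by products, real powers and averages of translates. By \eqref{flat} and \eqref{J},
\[
|\partial_a^kJ|\lesssim(tj)^{1-\eta}+s\lesssim J^{1-\eta}\lesssim s^{-\eta}J .
\]
So $J$, $Q$ and $W$ vary slowly. Since $J,Q\ge s/2$, we get
\begin{equation}\label{inv}
J^{-1},\ Q^{-1}\in S^{-1}.
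\end{equation}

Next, $J(a-b)\lesssim s^{-\eta}Q$. For large $|b|$ this is clear, since $X-a$ is bounded and hence $Q\ge1/2$. For bounded $|b|$ it follows from
\[
J(a-b)=Q+b\,\partial_bQ,\qquad
|\partial_bQ|\le\int_0^1|\partial_aJ(a-\xi b)|\,d\xi\lesssim s^{-\eta}Q .
\]
Thus $W\lesssim s^{-\beta-\eta}$, and since $W$ varies slowly, $W\in S^{-\beta}$.

Now $\|g-g(\cdot-b)\|_{H^k}\le2\min(1,|b|)\|g\|_{H^{k+1}}$, and $|b|^{-1-\beta}\min(1,|b|)$ is integrable. By Minkowski's inequality the integral in \eqref{K}, as a bilinear function of $(W,v)$, maps $S^q\times S_2^{q'}$ into $S_2^{q+q'}$. As $v\in S_2^0$, this proves the first claim.

For the second, apply the above to the admissible functions $v_\theta=v+\theta(\tilde v-v)$, $0\le\theta\le1$. We may assume $p>0$, because $\tilde v-v\in S_2^\gamma$ in any case. Then $\partial_\theta J=-2\int_t^1\partial_a[v_\theta(\tilde v-v)]\,d\tau$ belongs to $S^{p+1}$, and so does $\partial_\theta Q$. By \eqref{inv},
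\[
\partial_\theta W=W\Big[\frac{\partial_\theta J}{J}(a-b)-(1+\beta)\frac{\partial_\theta Q}Q\Big]\in S^{p-\beta}.
\]
The bilinear bound gives $\partial_\theta K[v_\theta]\in S_2^{p-\beta}$, and we integrate in $\theta$.
\end{proof}

\subsubsection{The approximate solution}

Along particle paths, \eqref{eq:eps} reads $v_t=\e K[v]$. Define
\[
v_0=\psi,\qquad v_{n+1}=\psi-\e\int_t^1K[v_n]\,d\tau .
\]
By Lemma \ref{le:K} and induction, $v_n$ is admissible and $v_n-v_{n-1}\in S_2^{n\gamma}$. Fix $n$ with $n\gamma\ge54$. From now on $X$, $J$ and $U$ are those of $v=v_n$. The error $R=U_t+U^2U_x-\e LU$ satisfies
\[
R\circ X=\e\big(K[v_{n-1}]-K[v_n]\big)\in\e S_2^{54-\beta}.
\]
Since $\partial_x=J^{-1}\partial_a$ and $dx=J\,da$, it follows from \eqref{J} and \eqref{inv} that
\begin{equation}\label{U1}
\|R\|_{H^3}\le C\e s^{50},\qquad \|U\|_{W^{4,\infty}}+\|U^2\|_{W^{4,\infty}}\le Cs^{-5}.
\end{equation}
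Moreover $(U^2)_x\circ X=\partial_a(v^2)/J$, and $\partial_a(v^2)=j-1+O(\e)$. As $s+tj\ge\min(1,j)$, we obtain
\begin{equation}\label{U2}
\|(U^2)_x\|_{L^\infty}\le\sup_a\frac{2(j+2)}{s+tj}\le\frac4s+C .
\end{equation}

\subsubsection{The exact solution}

For $0<\sigma<1$, let $u_\sigma$ be the smooth solution of \eqref{eq:eps} that equals $U$ at time $1-\sigma$. We follow it backward in time. The difference $z=u_\sigma-U$ solves
\begin{equation}\label{z}
z_t+(U^2z)_x+\big(Uz^2+\tfrac13z^3\big)_x=\e Lz-R .
\end{equation}
Let
\[
E^2=\sum_{k=0}^3s^{10k}\|\partial_x^kz\|_{L^2}^2,\qquad\text{so that}\quad\|z\|_{H^3}\le s^{-15}E .
\]
We estimate $\frac12\frac d{dt}E^2$ as long as $E\le s^{50}$.
\begin{itemize}
\item The skew-adjoint operator $L$ contributes nothing. The derivatives of the weights contribute at most $15s^{-1}E^2$, and $R$ at most $C\e s^{50}E$.
\item By the Leibniz rule, one integration by parts and \eqref{U1},
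\begin{align*}
\Big|\int\partial_x^kz\,\partial_x^{k+1}(U^2z)\,dx\Big|
&\le(k+\tfrac12)\|(U^2)_x\|_{L^\infty}\|\partial_x^kz\|_{L^2}^2\\
&\quad+Cs^{-5}\sum_{i<k}\|\partial_x^iz\|_{L^2}\|\partial_x^kz\|_{L^2}.
\end{align*}
The weights absorb the factor $s^{-5}$. By \eqref{U2} these terms contribute at most $(14s^{-1}+C)E^2$.
\item In the same way, since $\|z\|_{H^3}\le1$, the nonlinear terms contribute at most $Cs^{-5}\|z\|_{H^3}^3\le Cs^{-50}E^3\le CE^2$.
\end{itemize}
Altogether,
\[
\Big|\frac12\frac{d}{dt}E^2\Big|\le\Big(\frac{29}s+C\Big)E^2+C\e s^{50}E,\qquad E|_{s=\sigma}=0 .
\]
Gronwall's lemma gives
\[
E\le C\e\int_\sigma^s(s/\tau)^{29}\tau^{50}\,d\tau\le C\e s^{51}.
\]
For small $\e$ this is less than $\frac12s^{50}$. By continuity, $u_\sigma$ exists on all of $[0,1-\sigma]$ and satisfies $\|u_\sigma-U\|_{H^3}\le C\e$ there.

On each compact subinterval of $[0,1)$, the functions $u_\sigma$ are thus bounded in $H^3$, and $\partial_tu_\sigma$ in $H^2$, as $\sigma\to0$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly, and weakly in $H^3$ at each time. The limit $u$ solves \eqref{eq:eps} and
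\begin{equation}\label{close}
\|u(t)-U(t)\|_{H^3}\le C\e,\qquad0\le t<1 .
\end{equation}
By the local theory, $u$ is the solution in $C([0,1);H^3)$ with datum $u(0)$.

\subsubsection{Conclusion}

\begin{proof}[Proof of the precise version]
At $t=0$, both $X-a$ and $v-\psi$ are $O(\e)$ in every $H^k$. Hence so are $v-\psi\circ X$ and $U-\psi$. With \eqref{close} this gives
\[
\|u(0)-\psi\|_{H^3}\le C\e,\qquad\text{and also}\qquad\sup_{t<1}\|u(t)\|_{L^\infty}\le\|\psi\|_{L^\infty}+C\e .
\]
Since $U_x\circ X=\partial_av/J$, we get from \eqref{J} and \eqref{close} that, uniformly in $a$,
\begin{equation}\label{slope}
u_x(t,X(t,a))=\frac{\psi'(a)+O(\e s^{\gamma/2})}{s+tj(a)}+O(\e).
\end{equation}
The denominator is at least $s$, equals $s$ at $a_0$, and is bounded away from zero outside every neighborhood of $a_0$. Therefore
\[
s\|u_x(t)\|_{L^\infty}\longrightarrow|\psi'(a_0)|=\frac1{2|\psi(a_0)|}\qquad\text{as }t\to1 .
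\]
As $X(t,a)\to x_*$ when $(t,a)\to(1,a_0)$, formula \eqref{slope} also bounds $u_x$ outside every neighborhood of $x_*$. Undoing the scaling, with $\phi=\lambda u(0)$, we obtain all the assertions up to \eqref{rate}.

To prove \eqref{bounds}, let $m_0=-\min\psi'=-\psi'(a_1)$ with $a_1\in[\bar x_1,\bar x_2]$. From $j(a_1)\ge0=j(a_0)$ we find
\[
2A_0m_0<2\psi(a_1)m_0\le1=2\psi(a_0)|\psi'(a_0)|<2B_0m_0 .
\]
Since $m/\lambda\to m_0$ and $T=\lambda^{-2}$, the bounds on $T$ follow. Those on $x_*$ hold because $C_0^2T\ge\psi(a_0)^2$ for large $\lambda$. Those on the rate follow from \eqref{rate} and $A<\lambda\psi(a_0)<B$.
\end{proof}

\begin{proof}[Proof of the rough version]
It suffices to show that positive multiples of flat profiles are dense in $H^3$. Let $0\ne\psi\in C_c^\infty$ and let $a_0$ minimize $(\psi^2)'$. Then $\psi\ne0$ on a compact interval $I$ centered at $a_0$. By taking square roots, any smooth $H^3$-small change of $\psi^2$ supported inside $I$ comes from such a change of $\psi$. First add to $\psi^2$ a small function whose derivative has its only global minimum at $a_0$. After multiplying $\psi$ by a constant, we then have $j(a_0)=0$ and $j>0$ elsewhere.

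Next add to $j$ the function
\[
\zeta\big((a-a_0)/\rho\big)\big[\exp(-(a-a_0)^{-2})-j(a)\big],
\]
where $\zeta\in C_c^\infty$, $0\le\zeta\le1$, and $\zeta=1$ near $0$. The bracket and its derivative vanish at $a_0$, so this function has $H^2$ norm $O(\rho^{1/2})$ and integral $O(\rho^3)$. Cancel the integral by a multiple of a fixed bump supported inside $I\setminus\{a_0\}$. For small $\rho$ the resulting change of $\psi^2$ is supported inside $I$ and small in $H^3$, and the new profile is flat.
\end{proof}

\section{A variant: open sets of large data}\label{sec:open}

If one asks for less information on the singularity, the data need not be selected.

\begin{theorem}\label{th:open}
Let $\alpha\in(-1,0)$ and $0\ne\psi\in H^3(\R)$. Define $0<T_0\le T_1<\infty$ by
\[
T_0^{-1}=\sup_\R\,(-\psi^2)',\qquad
T_1^{-1}=\sup_{\{|\psi|>\frac12\|\psi\|_{L^\infty}\}}(-\psi^2)' .
\]
For every $\kappa>0$ there is a neighborhood $\mathcal N$ of $\psi$ in $H^3$ such that, for all large $\lambda$ and all $\phi\in\lambda\mathcal N$, the solution of \eqref{eq:main} and its lifespan $T$ satisfy
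\begin{gather*}
T_0-\kappa\le\lambda^2T\le T_1+\kappa,\\
\sup_{t<T}\|u(t)\|_{L^\infty}\le2\lambda\|\psi\|_{L^\infty},\qquad
\limsup_{t\to T^-}\|u_x(t)\|_{L^\infty}=\infty .
\end{gather*}
\end{theorem}

For a Gaussian, for instance, $T_0=T_1$. The proof compares one-sided averages of $u$ with a H\"older barrier. Averages along a characteristic were used by Dafermos \cite{Daf} and in \cite{CCG}, and the first-contact argument is in the spirit of \cite{KNV}. For a quadratic flux and an integrable kernel, M{\ae}hlen and Xue \cite{MX} derived height and lifespan bounds from one-sided H\"older estimates.

Let $u$ be an $H^3$ solution of \eqref{eq:eps}, let $0<\mu,\nu<1$, and set
\begin{align*}
r(t,x,h)&=\int_0^\infty e^{-y}u(t,x+hy)\,dy,&&h\in\R,\\
G^\pm(t,x,h)&=\pm r(t,x,\pm h)+\nu h^{\gamma/2}-\nu t,&&0\le h\le\nu .
\end{align*}
An integration by parts gives $hr_x=r-u$.

\begin{lemma}\label{le:G}
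Let $\e$ be small in terms of $\alpha,\mu,\nu$. If $h$ maximizes $G^\pm(t,x,\cdot)$, then $h>0$. If moreover
\begin{equation}\label{amp}
\|u(t)\|_{L^\infty}\le\min\{2,\ 2u(t,x)-\mu\},
\end{equation}
then $(\partial_t+u(t,x)^2\partial_x)G^\pm(t,x,h)<0$.
\end{lemma}

\begin{proof}
The first claim holds because $r$ is Lipschitz in $h$ and $\gamma/2<1$. Write $u=u(t,x)$ and $w=u(t,x+hy)$. For $h\ne0$, integration by parts gives
\begin{gather*}
r_t+u^2r_x=-\frac1{3h}\int_0^\infty e^{-y}(w-u)^2(w+2u)\,dy+\e Lr,\\
hr_h=\int_0^\infty e^{-y}(y-1)(w-u)\,dy .
\end{gather*}
By Cauchy--Schwarz, $h^2r_h^2\le\int_0^\infty e^{-y}(w-u)^2dy$. By \eqref{amp} we have $w+2u\ge\mu$, and also $|r|\le2$ and $|r_x|\le4/|h|$ everywhere, so that $|Lr|\le C|h|^{-\beta}$ by \eqref{eq:L}. Hence, for $h>0$,
\[
(\partial_t+u^2\partial_x)G^\pm\le-\frac\mu3\,h\,r_h(t,x,\pm h)^2+C\e h^{-\beta}-\nu .
\]
At $h=\nu$ this is negative for small $\e$. At an interior maximum $hr_h^2=(\nu\gamma/2)^2h^{-\beta}$, and it is again negative for small $\e$.
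\end{proof}

\begin{proof}[Proof of Theorem \ref{th:open}]
We may assume $\|\psi\|_{L^\infty}=1$. We work with \eqref{eq:eps}, with datum $u_0\in\mathcal N$ and lifespan $T$. Let $T_2=T_1+\kappa$. Replacing $u$ by $-u$ if necessary, choose $x_1<x_2$ with
\begin{equation}\label{cross}
\psi(x_1)>\psi(x_2)>\tfrac12,\qquad x_2-x_1<T_2\big(\psi(x_1)^2-\psi(x_2)^2\big).
\end{equation}
Put $\mu=\psi(x_2)-\frac12$ and $M=\|u_0\|_{L^\infty}$. We take $\nu$ and $\mathcal N$ small, then $\e$ small, and we consider times $t<\min(T,T_2)$.

\emph{Amplitude.} We claim that $|r|+\nu h^{\gamma/2}-\nu t<M+2\nu$ for $x\in\R$ and $0\le h\le\nu$. This is true at $t=0$. If it fails, then, since $r$ decays as $|x|\to\infty$, equality holds at a first time $t$ and some $(x,h)$. By symmetry we may suppose $r>0$ there. This point maximizes $G^+(t,\cdot,\cdot)$, so $h>0$ and $r_x=0$. Hence $u(t,x)=r\ge M$, while the choice $h=0$ shows that
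\begin{equation}\label{sup}
\|u(t)\|_{L^\infty}\le M+(2+T_2)\nu .
\end{equation}
So \eqref{amp} holds and $\partial_tG^+<0$, which is impossible at a first time of equality. The claim follows, and \eqref{sup} holds throughout.

\emph{Upper bound on $T$.} Let $\dot X_i=u(t,X_i)^2$ and $X_i(0)=x_i$. We claim that, for both signs and for $0\le h\le\nu$,
\[
G^\pm(t,X_i(t),h)<\pm u_0(x_i)+(2+\|u_0'\|_{L^\infty})\nu .
\]
This is true at $t=0$. Up to a first time of equality, the choice $h=0$ gives $u(t,X_i)=u_0(x_i)+O(\nu)$. Together with \eqref{sup} this implies \eqref{amp} at $(t,X_i)$, and Lemma \ref{le:G} excludes equality. Thus $\dot X_i=u_0(x_i)^2+O(\nu)$ throughout. If $T>T_2$, the two paths would meet by \eqref{cross}, contrary to uniqueness for their differential equation. So $T\le T_2$. By \eqref{sup} and the local theory, $u_x$ is unbounded as $t\to T$.

\emph{Lower bound on $T$.} Let $U$ now solve \eqref{eq:eps} with $\e=0$ and datum $\psi$. Its slope along characteristics is $\psi'/(1+t(\psi^2)')$, so $U$ is bounded in $H^3$ on $[0,T_0-\kappa]$. The difference $z=u-U$ solves \eqref{z} with $R=-\e LU$. On this interval the $H^2$ energy estimate gives $\frac d{dt}\|z\|_{H^2}\le C(\|z\|_{H^2}+\e)$ as long as $\|z\|_{H^2}\le1$. For small $\mathcal N$ and $\e$ this bound persists, so $u$ stays bounded in $W^{1,\infty}$ and $T\ge T_0-\kappa$.
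\end{proof}

\end{document}
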